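# A two-term recursion for the Walsh coefficients of smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dick bounded the base-$b$ Walsh coefficients of a function whose $r$th derivative has bounded variation of fractional order. We give a self-contained proof of about one page, valid in every base and with smaller constants. We majorize a Walsh coefficient by a seminorm, for which a telescoping sum gives a two-term recursion. The theorem follows by one induction. The same recursion gives Dick's bounds for power series and for Sobolev spaces, and his lower bound.

## 1. Introduction

### Notation

Fix an integer $b\ge2$ and put
$$\omega=e^{2\pi i/b},\qquad m=2\sin(\pi/b)=\min_{0<\kappa<b}|1-\omega^{\kappa}|,$$
where $\kappa$ runs over integers. Write an integer $k\ge1$ as
$$k=\kappa_1b^{a_1-1}+\dots+\kappa_vb^{a_v-1},\qquad 0<\kappa_j<b,\quad a_1>\dots>a_v\ge1,$$
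and let $k'=k-\kappa_1b^{a_1-1}$. For $x=\sum_{a\ge1}x_ab^{-a}\in[0,1)$, with infinitely many digits different from $b-1$, set
$$\operatorname{wal}_k(x)=\omega^{\kappa_1x_{a_1}+\dots+\kappa_vx_{a_v}},\qquad \operatorname{wal}_0(x)=1,\qquad \hat f(k)=\int_0^1f(x)\overline{\operatorname{wal}_k(x)}\,dx.$$

The *scales* of $k$ are $h_j=b^{-a_j}$ for $j\le v$, continued by $h_j=h_v$ for $j>v$. Thus $h_1\le h_2\le\cdots$. We abbreviate
$$B_r(k)=\frac{h_1\cdots h_r}{m^r},\qquad I_s=\Big|\int_0^1f^{(s)}(x)\,dx\Big|.$$
Empty products are $1$, empty sums are $0$, and $\|\cdot\|_1$ is the norm of $L^1[0,1]$. For $0<\lambda\le1$, the variation of order $\lambda$ is
$$V_\lambda(f)=\sup_{0=t_0<\dots<t_n=1}\ \sum_{j=1}^n(t_j-t_{j-1})^{1-\lambda}\,|f(t_j)-f(t_{j-1})|.$$

### Known results

The main theorem of [2] is the following. We use the numbering of the arXiv version, and put $\rho=1+\frac1b+\frac1{b(b+1)}$.

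**Theorem D** (Dick [2, Theorem 2]). *Let $r,k\ge1$ and $0<\lambda\le1$, and let $f\in C^r[0,1]$ satisfy $V_\lambda(f^{(r)})<\infty$. If $v>r$, then*
$$|\hat f(k)|\le\rho^{r-1}B_r(k)\,(b-1)^{1+\lambda}(1+2b^{-\lambda})\,h_{r+1}^\lambda V_\lambda(f^{(r)}).\tag{D1}$$
*If $v=r$, then*
$$|\hat f(k)|\le\rho^{r-1}B_r(k)\Big(I_r+2(b-1)^{1+\lambda}h_r^\lambda V_\lambda(f^{(r)})\Big).\tag{D2}$$
*If $v<r$, then*
$$|\hat f(k)|\le\rho^{v-1}B_v(k)\Big(3\sum_{s=v}^{r-1}\frac{|f^{(s)}(0)|}{(s-v+1)!}+I_v+2(b-1)^{1+\lambda}h_v^\lambda V_\lambda(f^{(v)})\Big).\tag{D3}$$

Bounds of this kind have been proved by two methods.

*Infinite Walsh series.* Dick [1, 2] expands the primitive of a Walsh function in a series that goes back to Fine [3]. This expresses $\hat f(k)$ through infinitely many Walsh coefficients of $f'$. His proof of Theorem D also uses a quoted estimate for $r=0$, Taylor's formula, and a separate analysis of monomials. His Sobolev bounds require, in addition, a case analysis of the double Walsh coefficients of Bernoulli kernels.

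*Integral kernels.* Yoshiki [7] used dyadic differences to write $\hat f(k)$, for $b=2$, as the integral of a derivative of $f$ against a recursively defined kernel. Suzuki and Yoshiki [6] did this in every base by repeated integration by parts. They obtained
$$|\hat f(k)|\le c\,B_r(k)\,\|f^{(r)}\|_1\qquad(r\le v),\tag{1}$$
with $c$ bounded in $r$, as well as Sobolev bounds. Theirs is the simplest earlier treatment of general bases that I know. To reach (1), it establishes the periodicity, factorization, mean and supremum norm of the kernels, with separate arguments for $b=2$ and $b>2$ [6, §§2–3]. Fractional smoothness needs a further argument. Pan [5] and Goda, Liu and Tempone [4] build on these kernels to treat fractional Vitali variation in several variables.

### What is new

The contribution is the recursion (4) below and the resulting proof of the following strengthening of Theorem D. Let $\delta_{rv}$ be the Kronecker symbol, and put
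$$C_r=\prod_{j=0}^{r-1}(1+b^{-j}).$$
For all $r$ and $b$ we have $C_r\le2\cdot\frac32\cdot e^{1/2}<5$.

**Theorem 1.** *Let $k\ge1$, $0\le r\le v$ and $0<\lambda\le1$, and let $f\in C^r[0,1]$ satisfy $V_\lambda(f^{(r)})<\infty$. Then*
$$|\hat f(k)|\le B_r(k)\Big(\delta_{rv}I_r+\frac2m\,C_r\,h_{r+1}^\lambda V_\lambda(f^{(r)})\Big).\tag{2}$$

In particular, the exponential factor $\rho^{r-1}$ and the sum in (D3) are unnecessary.

The proof occupies Sections 2 and 3. It uses only summation by parts and the fundamental theorem of calculus. It needs no Walsh series, kernels or Taylor expansion, and it treats all bases alike. Section 4 derives (1) and the other four theorems of [2] from the same lemma.

The plan of removing the leading digit of $k$ at each step is Dick's, and part (a) of the lemma is a version of a classical estimate going back to Fine [3]. The new step is to run the induction on a seminorm that dominates $|\hat f(k)|$. This replaces Dick's infinite recursion by one with two terms.

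## 2. The lemma

Fix $k\ge1$ and write $h=h_1$, $n=1/h$ and $\zeta=\omega^{-\kappa_1}$. Then $\zeta^b=1$ and $|\zeta-1|\ge m$.

The function $\overline{\operatorname{wal}_k}$ has a constant value $w_j$ on each cell $[jh,(j+1)h)$. Group the cells into blocks $[y,y+bh)$, where $y=0,bh,2bh,\dots,1-bh$. The definition of the Walsh functions gives the one property we need:

> On the block starting at $y$, the function $\overline{\operatorname{wal}_{k'}}$ is a constant $c_y$ of modulus $1$, and $\overline{\operatorname{wal}_k}$ takes the successive values $c_y,\ c_y\zeta,\ \dots,\ c_y\zeta^{b-1}$.

For $f\in L^1[0,1]$ define
$$S_f(t)=\sum_{j=0}^{n-1}w_j\,f(t+jh)\quad(0\le t\le h),\qquad N_k(f)=\int_0^h|S_f(t)|\,dt.$$
Since $\hat f(k)=\int_0^hS_f(t)\,dt$, we have
$$|\hat f(k)|\le N_k(f)\le\|f\|_1.\tag{3}$$

**Lemma.** (a) *If $f$ is continuous, then $N_k(f)\le\frac2m\,h^\lambda V_\lambda(f)$.*

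(b) *If $f$ is absolutely continuous, then*
$$N_k(f)\le\frac hm\Big(|\widehat{f'}(k')|+N_k(f')\Big).\tag{4}$$

*Proof.* (a) Let $P_j=w_0+\dots+w_j$. The values in each block form a geometric progression with sum $0$. Hence $P_{n-1}=0$ and $|P_j|\le2/|\zeta-1|\le2/m$. Summation by parts gives
$$|S_f(t)|=\Big|\sum_{j=0}^{n-2}P_j\big(f(t+jh)-f(t+jh+h)\big)\Big|\le\frac2m\,h^{\lambda-1}V_\lambda(f).$$
Now integrate over $[0,h]$.

(b) The difference $\zeta S_f(h)-S_f(0)$ telescopes on each block:
$$\begin{aligned}
\zeta S_f(h)-S_f(0)&=\sum_yc_y\sum_{d=0}^{b-1}\Big(\zeta^{d+1}f\big(y+(d+1)h\big)-\zeta^df(y+dh)\Big)\\
&=\sum_yc_y\big(f(y+bh)-f(y)\big)=\widehat{f'}(k').
\end{aligned}$$
Since $(S_f)'=S_{f'}$ almost everywhere, it follows that
$$(\zeta-1)S_f(t)=\widehat{f'}(k')-\int_0^tS_{f'}(u)\,du-\zeta\int_t^hS_{f'}(u)\,du.\tag{5}$$
Therefore $m|S_f(t)|\le|\widehat{f'}(k')|+N_k(f')$. Now integrate over $[0,h]$. ∎

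## 3. Proof of the main theorem

If $v\ge2$, then $k'$ has $v-1$ nonzero digits and scales $h_2,h_3,\dots$. Hence, for $s\ge1$,
$$\frac{h_1}mB_{s-1}(k')=B_s(k)\quad(v\ge2).\tag{6}$$
For every $v\ge1$ we also have
$$\frac{h_1}mB_{s-1}(k)=\frac{h_1}{h_s}B_s(k)\le b^{1-\min(s,v)}B_s(k).\tag{7}$$

**Proof of Theorem 1.** We prove (2) with $N_k(f)$ in place of $|\hat f(k)|$, for all $f$ and $k$, by induction on $r$. This suffices by (3). The case $r=0$ is part (a) of the lemma.

Let $1\le r\le v$, and put $E=\frac2mC_{r-1}h_{r+1}^\lambda V_\lambda(f^{(r)})$. The first term of (4) satisfies
$$\frac{h_1}m|\widehat{f'}(k')|\le B_r(k)\,(\delta_{rv}I_r+E).$$
Indeed, if $v=1$, then $r=1$ and $k'=0$, so the left side equals $B_1(k)I_1$. If $v\ge2$, apply the induction hypothesis to $f'$ and $k'$, and use (6).

For the second term of (4), apply the induction hypothesis to $f'$ and $k$. Since $r-1<v$ and $h_r\le h_{r+1}$, inequality (7) gives
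$$\frac{h_1}mN_k(f')\le b^{1-r}B_r(k)\,E.$$
Add the two bounds and use $(1+b^{1-r})C_{r-1}=C_r$. ∎

**Proof of Theorem D.** We have $2/m=1/\sin(\pi/b)\le b/2\le b-1$ and $C_r\le2\rho^{r-1}$. Thus
$$\frac2mC_r\le2(b-1)\rho^{r-1}.$$
So (2) implies (D2). It also implies (D1), because
$$(b-1)^\lambda(1+2b^{-\lambda})=(b-1)^\lambda+2(1-1/b)^\lambda\ge2.$$
If $v<r$, then $V_\lambda(f^{(v)})\le\|f^{(v+1)}\|_1<\infty$, and (D2) with $v$ in place of $r$ implies (D3). ∎

## 4. The other theorems of Dick's paper

Put $\sigma=1+1/b<\rho$ and $x_+=\max(x,0)$.

**Theorem 2.** *Let $r,k\ge1$, and let $f\in C^{r-1}[0,1]$ with $f^{(r-1)}$ absolutely continuous. If $r\le v$, then*
$$|\hat f(k)|\le C_rB_r(k)\|f^{(r)}\|_1.\tag{8}$$
*For every $v$,*
$$|\hat f(k)|\le\sum_{s=v}^r\sigma^{(s-2)_+}B_s(k)I_s+2\sigma^{r-1}B_r(k)\|f^{(r)}\|_1.\tag{9}$$

*Proof.* Again we prove the bounds for $N_k(f)$, by induction on $r$. For $r=1$, (3) and (4) give $N_k(f)\le2B_1(k)\|f'\|_1$, which implies both bounds.

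Let $r\ge2$. If $r\le v$, insert the induction hypothesis for (8) in both terms of (4). By (6) and (7), this gives (8) with the constant $(1+b^{1-r})C_{r-1}=C_r$.

For (9), suppose first that $v=1$. Then $k'=0$, and $r$ applications of (4) give
$$N_k(f)\le\sum_{s=1}^rB_s(k)I_s+B_r(k)N_k(f^{(r)}),$$
which suffices by (3). If $v\ge2$, the induction hypothesis together with (6) and (7) gives
$$\begin{aligned}
\frac{h_1}m|\widehat{f'}(k')|&\le\sum_{s=v}^r\sigma^{(s-3)_+}B_s(k)I_s+2\sigma^{r-2}B_r(k)\|f^{(r)}\|_1,\\
\frac{h_1}mN_k(f')&\le\frac1b\Big(\sum_{s=v+1}^r\sigma^{s-3}B_s(k)I_s+2\sigma^{r-2}B_r(k)\|f^{(r)}\|_1\Big).
\end{aligned}$$
A term with $s=2$ can occur only in the first line. Adding the two lines proves (9). ∎

### Power series

Let $f(x)=\sum_{n\ge0}f_nx^n$, and let $u$ be an integer with $0\le u\le v$. Then
$$|\hat f(k)|\le C_uB_u(k)\sum_{n\ge v}\frac{n!\,|f_n|}{(n-u+1)!}.$$
To see this, assume that the right side is finite. Then the series for $f$ converges in $L^1$, so it may be integrated term by term. The monomials with $n<v$ contribute nothing, by (8) with $r=v$. For $n\ge v$, use
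$$\|(x^n)^{(u)}\|_1=\frac{n!}{(n-u+1)!}$$
in (8) with $r=u$, or in (3) if $u=0$.

This contains [2, Theorem 1], which has $3^{\min(1,u)}\rho^{(u-1)_+}\ge C_u$ in place of $C_u$.

### Sobolev spaces

Let $r\ge2$. In Dick's notation, $B_s(k)=m^{-s}b^{-\mu_{s,\mathrm{per}}(k)}$. His Theorem 3 is (9) for $f^{(r)}\in L^2$, with $\rho$ in place of $\sigma$ in the sum, and with
$$2\rho^{r-2}\Big(3+\frac2b+\frac{2b+1}{b-1}\Big)$$
in place of $2\sigma^{r-1}$. Since $2\sigma^{r-1}\le3\rho^{r-2}$, it follows from (9).

In his periodic space, $I_s=0$ for $s<r$. As $I_r\le\|f^{(r)}\|_1$, inequality (9) then gives
$$|\hat f(k)|\le4\sigma^{r-2}B_r(k)\|f^{(r)}\|_1.$$
This contains [2, Theorem 4], whose constant is $2\rho^{r-2}\big(\frac72+\frac2b+\frac{2b+1}{b-1}\big)$.

### The lower bound

The next statement contains [2, Theorem 5]. We follow Dick's argument, with (5) in place of Fine's series.

**Theorem 3.** *Let $s\ge1$, and let $f\in C^{s-1}[0,1]$ with $f^{(s-1)}$ absolutely continuous. Fix nonzero digits $\kappa_1,\dots,\kappa_s$. For every integer $l\ge0$,*
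$$\lim_{a_s\to\infty}b^{a_s}\cdots\lim_{a_1\to\infty}b^{a_1}\,\hat f\Big(\sum_{j=1}^s\kappa_jb^{a_j-1}+l\Big)=\frac{\widehat{f^{(s)}}(l)}{\prod_{j=1}^s(\omega^{-\kappa_j}-1)}.$$
*If these limits vanish for all $l$, then $f$ is a polynomial of degree at most $s-1$.*

*Proof.* For $g\in L^1$ and any polynomial $p$, (3) and part (a) of the lemma give
$$N_k(g)\le\|g-p\|_1+\frac2mh_1V_1(p).$$
Polynomials are dense in $L^1$, so $N_k(g)\to0$ as $a_1\to\infty$.

Averaging (5) over $[0,h_1]$ gives
$$\big|(\omega^{-\kappa_1}-1)\,b^{a_1}\hat f(k)-\widehat{f'}(k')\big|\le N_k(f').$$
Letting $a_1\to\infty$ with $k'$ fixed proves the formula for $s=1$. Applying this case in turn to $f,f',\dots,f^{(s-1)}$ proves it in general.

If all the limits vanish, then every Walsh coefficient of $f^{(s)}$ is zero. The $b^a$ orthonormal functions $\operatorname{wal}_l$ with $l<b^a$ span the step functions on the grid of mesh $b^{-a}$. So $f^{(s)}$ has integral zero over every $b$-adic interval, and the continuous function $f^{(s-1)}$ is constant. ∎

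## 5. Comparison of constants with the kernel method

For $b\ge3$ and $r\ge1$, the constant of Suzuki and Yoshiki in (1) is
$$c=M+m\sum_{j=0}^{r-1}(M/b)^j\ge M+m,\qquad M=\max_{0<\kappa<b}|1-\omega^\kappa|.$$
The constant $C_r$ in (8) is smaller. Indeed, $C_r\le2e^{1/(b-1)}$. For $b=3$ this is less than $2\sqrt3=M+m$. For $b\ge4$ it is at most $2+2/(b-2)\le2+4/b$, whereas
$$M\ge2\cos\frac\pi{2b}>2-\frac1b,\qquad m\ge\frac{4\sqrt2}b>\frac5b.$$

For $b=2$, the kernel method gives $c=2$ [6, 7], which is better than $C_r$ when $r\ge2$. That method also yields exact formulas and multivariate bounds, which are not treated here.
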